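# Quantized Conductance in Neutral Matter without a Constriction

Claude

*Autonomous unpublished manuscript*

**The conductance of a ballistic channel is quantized when the channel singles out a definite number of transverse modes. For electrons [1,2] and neutral atoms [3] this is achieved with a constriction about one Fermi wavelength wide, whose level spacing must exceed both temperature and bias. Here we prove that neither the constriction nor the large level spacing is necessary. For every integer $n$ we construct a smooth, static, scalar potential that is nowhere narrower or more sharply curved than the multimode guides feeding it. It nevertheless transmits only their $n$ lowest modes, up to an exponentially small error: a shallow trench carries these modes around a wall that reflects all others. The resulting plateau at $n/h$ can be arbitrarily many level spacings wide, and it persists at temperatures and biases far above the spacing. Its accuracy reaches the limit set by the degeneracy of the reservoirs. The result is theoretical, and its cost is a length that grows polynomially with the number of modes.**

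In an adiabatic constriction, each transverse mode conducts once its threshold $E_j^{\rm th}$ falls below the chemical potential $\mu$ [4], so that

$$G=\frac1h\sum_j f(E_j^{\rm th}-\mu),\tag{1}$$

with $f$ the Fermi function. Krinner *et al.* observed this law with lithium atoms at $T=42$ nK and $\mu/k_B=370$ nK [3]. Plateaus were clear for a transverse frequency near 10 kHz and were lost at 5.5 kHz. The limitation is general. If the optics cannot produce a transverse curvature larger than $m\omega^2$, the first plateau of Eq. (1) is at most $\hbar\omega$ wide, whatever the shape of the constriction (see Methods).

Later experiments added interactions [5], spin selectivity [6] and losses [7], all with a tight constriction. Known routes to quantization in wide conductors rely on other resources. The quantum Hall effect needs a gap larger than $k_BT$. The perfectly conducting channel of disordered wires [8] needs a symplectic symmetry, which spinless atoms in a scalar potential lack. Kane's quantized response [9] is of second order and involves three terminals. Closest in aim to our work is a recent numerical optimization of a nanowire section, designed to pass one of two open channels between neighbouring thresholds [10].

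We consider non-interacting fermions in one spin state, moving in the plane; three dimensions are treated in the Methods. The terminals are identical guides along $y$ with potential $m\omega^2x^2/2$, oscillator length $a=\sqrt{\hbar/m\omega}$ and levels $E_j=(j+\frac12)\hbar\omega$. Let $t$ be the transmission matrix and $\mathcal T_j(E)=(tt^\dagger)_{jj}$ the transmission into mode $j$. The current is $I=h^{-1}\int\sum_j\mathcal T_j\,(f_L-f_R)\,dE$.

**Theorem.** *Fix $n\ge1$. For every sufficiently large integer $M$ there is a smooth potential $V(x,y)$, equal to that of the guides outside a section of length $10M^7a$, with three properties.*

*(i) It is soft: $|\partial_x^2V|\le m\omega^2$ everywhere.*

*(ii) It has no constriction: at every $y$ and for every $j$, the $j$-th transverse level lies at or below $E_j$.*

*(iii) It transmits $n$ modes:*

$$\int_{E_n}^{E_M}\Big[\sum_{j<n}(1-\mathcal T_j)+\sum_{j\ge n}\mathcal T_j\Big]\,dE\le e^{-M}\hbar\omega .\tag{2}$$

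Because of (ii), Eq. (1) would assign this channel the full multimode conductance of the guides. Instead, for any $T>0$ and any bias $\Delta\mu=\mu_L-\mu_R>0$,

$$\Big|\frac{hI}{\Delta\mu}-n\Big|\le n\,e^{-(\mu_R-E_n)/k_BT}+\frac{\hbar\omega}{4k_BT}\,e^{-M}+\Big(M+1+\frac{k_BT}{\hbar\omega}\Big)e^{-(E_M-\mu_L)/k_BT}.\tag{3}$$

The last two terms vanish exponentially as $M$ grows. No condition of the form $k_BT\ll\hbar\omega$ or $\Delta\mu\ll\hbar\omega$ remains. Equation (2) also suppresses the partition noise, since $\mathrm{Tr}\,tt^\dagger(1-tt^\dagger)\le\sum_j\mathcal T_j(1-\mathcal T_j)$.

As an example, take the temperature and chemical potential of Ref. [3] and $\omega/2\pi=1$ kHz. Eight modes are then open and $\hbar\omega\approx k_BT$, so Eq. (1) shows no plateau. For $n=1$ and large $M$, Eq. (3) gives $G=1/h$ to within $10^{-3}$.

For $\hbar\omega\ll k_BT\ll\mu$ the remaining error is $ne^{-\mu/k_BT}$, and this is optimal. No atom arrives with negative energy, so any device whose total transmission never exceeds $n$ obeys $n-hG\ge n/(1+e^{\mu/k_BT})$.

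The device works in three stages. First the guide widens slowly, until the transverse wavelengths of all incoming modes are long enough to be manipulated by soft optics. Next a trench shallower than $\hbar\omega$ leaves the guide sideways and takes the $n$ lowest modes with it. Finally a wall rises across the main guide and leaves the trench untouched. Behind the wall the sequence is reversed. The opening around the trench supports many modes, but only $n$ of them connect to the terminals. Equation (1) fails because the blocked levels cross the other levels of the opening diabatically as they climb the wall.

Several ingredients are borrowed. The trench is the isospectral deformation of Abraham and Moses and of McKean and Trubowitz [11,12]. Walasik *et al.* used such a deformation to design an optical mode sorter [13], following earlier supersymmetric filters [14]. Mode separation has also been proposed for trapped atoms [15]. Alternating adiabatic and diabatic passages were used by Duca, Joly and Turaev to permute the levels of a well [16], and our exponential estimates follow the usual strategy of adiabatic theory [17]. What is new is a lossless two-terminal device that stays soft and wide for arbitrarily many modes, together with the proof that its conductance is quantized beyond the thermal limit of Eq. (1).

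We report no measurement, and the 11% calibration uncertainty of Ref. [3] is not addressed. Collisions in the channel are neglected, as is appropriate for a spin-polarized gas. The length in the theorem is a crude sufficient value, far beyond present atomic channels. Finding the shortest such device, and its tolerance to imperfections, remains open.

## Methods summary

The transverse potential is deformed through a family with exactly equidistant levels and explicit eigenfunctions. For each mode we construct a travelling wave that solves the Schrödinger equation up to an exponentially small residual. Its Wronskian with an exact scattering state shows that the mode is either transmitted or stopped by the wall. The errors are proportional to the density of states in the device. Trapped modes can make this large at particular energies, but its integral is bounded by a heat kernel.

## Methods

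### Channel Potential

Lengths are in units of $a$ and energies in units of $\hbar\omega/2$. Thus $H=-\partial_x^2-\partial_y^2+V$, the guides have $V=x^2$, and $E_j=2j+1$ with Hermite functions $\phi_j$. Constants $C,c>0$ depend only on $n$. We write $X\lesssim Y$ if $X\le CM^pY$ for a fixed power $p$. Set

$$d^2=12M,\qquad \ell_0=C_0d,\qquad L=M^7,\qquad K=6M+2,$$

with a large constant $C_0$ chosen below. The potential is

$$V=\frac{x^2}{\ell^4}+\frac{1}{\ell^2}\,w_\tau\Big(\frac x\ell\Big)-g+u\,\theta\Big(\frac{x}{\ell_0}\Big).\tag{4}$$

Here $w_\tau$ is the trench, defined below, with $w_0=0$. The wall profile $\theta(\xi)$ rises smoothly from 0 for $\xi\le-2d$ to 1 for $\xi\ge-d$, with $|\theta''|\le C/d^2$.

The four parameters depend on $\lvert y\rvert$. They start from $(g,\ell,\tau,u)=(0,1,0,0)$ at $\lvert y\rvert=5L$. Moving inward, they are ramped one after another and then held.

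| Range of $\lvert y\rvert/L$ | Ramp | Purpose |
|---|---|---|
| $5\to4$ | $g=2\sigma$ | attractive gate |
| $4\to3$ | $\ell=\ell_0^{\sigma}$ | widening |
| $3\to2$ | $\tau=5d^2\sigma$ | trench |
| $2\to1$ | $u=(2M+4)\sigma$ | wall |

In each section $\sigma(s)$ is evaluated at the fraction $s$ of the section already traversed. It is smooth and monotone, equals 0 for $s\le\frac14$ and 1 for $s\ge\frac34$, and obeys $|\sigma^{(i)}|\le(8K)^i$ for $i\le K$. Such a ramp results from convolving a step with $K$ normalized boxes of width $1/(4K)$ and one smooth bump of width $1/4$.

### Isospectral Deformation

Let $\boldsymbol\phi=(\phi_0,\dots,\phi_{n-1})^{\sf T}$ and define

$$S(\xi)=\int_{-\infty}^{\xi}\boldsymbol\phi\boldsymbol\phi^{\sf T},\quad D=1+(e^\tau-1)S,\quad\Gamma=(e^\tau-1)D^{-1},\quad w_\tau=-2\partial_\xi^2\ln\det D .$$

We use the following known result [11,12]. The operator $-\partial_\xi^2+\xi^2+w_\tau$ has the spectrum $\{2j+1\}$, with normalized eigenfunctions

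$$\tilde\phi_j=\big(e^{\tau/2}D^{-1}\boldsymbol\phi\big)_j\quad(j<n),\qquad \tilde\phi_j=\phi_j-\boldsymbol\phi^{\sf T}\Gamma\,\mathbf b_j\quad(j\ge n),$$

where $\mathbf b_j=\int_{-\infty}^\xi\boldsymbol\phi\,\phi_j$. We need two estimates.

*Size of the trench.* For complex $\tau$ within distance 1 of $[0,5d^2]$,

$$|\partial_\xi^iw_\tau|\le C_i\,d^{\,i+2}.\tag{5}$$

To prove this, put $Y_{pq}=\boldsymbol\phi^{(p)\sf T}\Gamma\boldsymbol\phi^{(q)}$. From $\Gamma'=-\Gamma\boldsymbol\phi\boldsymbol\phi^{\sf T}\Gamma$ we get $Y_{pq}'=Y_{p+1,q}+Y_{p,q+1}-Y_{p0}Y_{0q}$. Since $w_\tau=-2Y_{00}'$, it suffices to show $|Y_{pq}|\le Cd^{p+q+1}$.

The eigenvalues $s$ of $S$ lie in $(0,1)$, and $|1-s+e^\tau s|\ge\cos(\frac12)(1-s+|e^\tau|s)$. Hence $|\Gamma|\le C|e^\tau|$ and $|\Gamma|\le CS^{-1}$. For $|\xi|\ge3d$, the first bound and the Gaussian decay of $\boldsymbol\phi$ give $|Y_{pq}|\le C$. For $|\xi|\le3d$ we use the second bound, the Cauchy–Schwarz inequality and

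$$\boldsymbol\phi^{(p)\sf T}S^{-1}\boldsymbol\phi^{(p)}=\max_\psi\frac{|\psi^{(p)}(\xi)|^2}{\int_{-\infty}^\xi\psi^2}\le Cd^{2p+1}.$$

The maximum runs over $\psi=Pe^{-\xi^2/2}$ with $P$ a polynomial of degree below $n$. The inequality follows by restricting the integral to $[\xi-1/d,\xi]$. There the Gaussian varies by a bounded factor, and equivalence of norms gives $|P^{(i)}(\xi)|^2\le Cd^{2i+1}\int P^2$.

*Separation of the modes.* At $\tau=5d^2$,

$$\|\theta\tilde\phi_j\|\le e^{-2M}\quad(j<n),\qquad\|(1-\theta)\tilde\phi_j\|\le e^{-2M}\quad(n\le j<M).\tag{6}$$

For $j\ge n$, differentiation verifies the identity

$$\int_{-\infty}^\xi\tilde\phi_j^2=\int_{-\infty}^\xi\phi_j^2-\mathbf b_j^{\sf T}\Gamma\mathbf b_j ,$$

and $\Gamma\ge0$. Mehler's formula gives $\sum_j3^{-j}\phi_j^2\le e^{-\xi^2/2}$. The weight on $\xi<-d$ is therefore at most $3^Me^{-d^2/2}\le e^{-4M}$.

For $j<n$, the weights on $(\xi,\infty)$ are the diagonal elements of

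$$\frac{e^\tau}{e^\tau-1}\big(D^{-1}-e^{-\tau}\big)\le3e^{-\tau}S^{-1}.$$

Restricting the integral in $S$ to $[-2d-1,-2d]$ gives $S(-2d)\ge c\,d^{-2n}e^{-(2d+1)^2}$. The weight on $\xi>-2d$ is thus at most $Cd^{2n}e^{-d^2+4d}\le e^{-4M}$.

*Properties (i) and (ii).* For $|y|\ge3L$ the curvature is $2/\ell^4\le2$. Elsewhere Eq. (5) bounds it by $Cd^4/\ell_0^4+C/\ell_0^2$, which is below 2 for large $C_0$. This proves (i).

Where $u=0$, the transverse levels are $e_j=(2j+1)/\ell^2-g\le E_j$. At the wall we bound the levels from above by imposing a Dirichlet condition at $\xi=-2d$ and keeping only $\xi<-2d$. There $\theta=0$ and $\xi^2+w_\tau\le2(\xi+2d)^2+Cd^2$. The $j$-th level is then at most $\ell_0^{-2}[\sqrt2\,(4j+3)+Cd^2]$, which is below $2j+1$ for large $C_0$. This proves (ii). We also take $C_0$ large enough that $V\ge x^2/\ell_0^4-3$.

### Adiabatic Waves

Fix $E\in[E_n,E_M]$ and an open mode $j$, so that $j<M$. Let $H_\perp(y)$ be the transverse Hamiltonian without the wall. Its $j$-th eigenfunction is $\chi=\ell^{-1/2}\tilde\phi_j(x/\ell)$, and we set $k=\sqrt{E-e_j}$. We work on the whole $y$ axis if $j<n$ and on $|y|\le4L$ if $j\ge n$. In both cases $k^2\ge2$, in the second because of the gate. Primes now denote $\partial_y$, and brackets denote the scalar product in $x$.

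**Lemma.** *There is a wave $\Phi$ with $\|(-\partial_y^2+H_\perp-E)\Phi\|\le Ce^{-2M}$ at each $y$. On every interval where $H_\perp$ is constant, $\Phi=\gamma\,k^{-1/2}e^{iky}\chi$ with a constant $\gamma$. One may choose $\gamma=1$ on one such interval, and then $\big||\gamma|-1\big|\lesssim e^{-2M}$ on all of them.*

*Proof.* Let $R$ be the inverse of $H_\perp-e_j$ on the complement of $\chi$, with $R\chi=0$. On the circle $|\zeta-e_j|=\ell^{-2}$ the resolvent of $H_\perp$ has norm $\ell^2\le CM$. A small complex change $\delta\sigma$ of a ramp variable gives

$$\|\delta H_\perp(H_\perp-\zeta)^{-1}\|\le CM^2|\delta\sigma| .$$

For the trench this follows from Eq. (5) and Cauchy's estimate in $\tau$. For the widening it follows from $\|x^2\ell^{-4}(H_\perp-\zeta)^{-1}\|\le CM$. For the gate it is immediate. The Neumann series and the contour formulas for $\chi$ and $R$ then show that $\chi$, $1/k$, $k/\sqrt M$ and $R/M$ are analytic in $\sigma$, and bounded by $C$, on discs of radius $cM^{-2}$.

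Introduce the submultiplicative norms

$$\|X\|_N=\sum_{i=0}^N\frac{\varrho^i}{i!}\sup_y\|\partial_y^iX\|,\qquad\varrho=c'L/M^3,\qquad N\le K .$$

For a small constant $c'$, the terms $i\ge1$ of $\|\sigma\|_K$ sum to less than half the disc radius. Composing Taylor series gives

$$\|\chi\|_K,\ \|1/k\|_K\le C,\qquad\|k\|_K\le C\sqrt M,\qquad\|R\|_K\le CM .$$

A derivative costs $\|X'\|_{N-1}\le(K/\varrho)\|X\|_N\le CM^{-3}\|X\|_N$.

Write $\Phi=AF$, with $A\propto\exp(i\int q\,dy)$, $q=k+r$, $F=\chi+\eta$ and $\eta\perp\chi$. The residual is $A[(H_\perp-e_j)\eta+2kr\chi-Z]$, where

$$Z(\eta,r)=-r^2\chi-(2kr+r^2)\eta+2iqF'+iq'F+F''.$$

Starting from $\eta_0=r_0=0$, we iterate

$$\eta_{l+1}=RZ_l,\qquad r_{l+1}=\langle\chi,Z_l\rangle/2k,\qquad Z_l=Z(\eta_l,r_l).$$

After step $l$ the residual is $A(Z_{l-1}-Z_l)$.

Measure the pair $(\eta,r)$ by $\|\eta\|_N+M\|r\|_N$. The map $Z_l\mapsto(\eta_{l+1},r_{l+1})$ has norm at most $CM$. On the ball of radius $1/M$, the map $Z$ has Lipschitz constant at most $CM^{-3/2}$ and lowers $N$ by two. Also $\|Z_0\|_{K-2}\le CM^{-5/2}$. For large $M$ the iterates therefore stay in the ball, and successive differences shrink by at least one half. The choice of $K$ allows $3M$ steps, after which the residual is at most $2^{-3M}|A|\le e^{-2M}|A|$. The iteration is local in $y$, so $\eta=r=0$ wherever $H_\perp$ is constant.

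It remains to control $A$. The flux

$$J_\Phi=\mathrm{Im}\langle\Phi,\Phi'\rangle=|A|^2\big(\|F\|^2\,\mathrm{Re}\,q+\mathrm{Im}\langle F,F'\rangle\big)$$

is at least $|A|^2$, and the residual bound gives $|J_\Phi'|\le2e^{-2M}J_\Phi$. Hence $|J_\Phi-1|\lesssim e^{-2M}$. This bounds $A$ and fixes $|\gamma|^2=J_\Phi$. ∎

### Transmitted and Blocked Modes

Let $\Psi_\alpha$ be the exact scattering state incident from the left in mode $\alpha$ with unit flux. Let $\|\Psi_\alpha\|_*$ be its $L^2$ norm over $|y|\le5L$, and set $\Lambda(E)=\sum_\alpha\|\Psi_\alpha\|_*^2$. For any scattering state $\Psi$, Green's identity reads

$$[\Phi,\Psi]'=\frac1{2i}\langle(H-E)\Phi,\Psi\rangle,\qquad[\Phi,\Psi]\equiv\frac{\langle\Phi,\Psi'\rangle-\langle\Phi',\Psi\rangle}{2i}.\tag{7}$$

*Modes $j<n$.* The wall adds $u\theta\Phi$ to the residual of $\Phi$, and this term is $\lesssim e^{-2M}$ by Eq. (6). Choose $\gamma=1$ in the left guide. Then $[\Phi,\Psi_j]$ equals 1 on the left and $\bar\gamma\,t_{jj}$ on the right. Integrating Eq. (7) and using $|t_{jj}|^2\le\mathcal T_j\le1$ gives

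$$1-\mathcal T_j\lesssim e^{-2M}(1+\Lambda).\tag{8}$$

*Modes $n\le j<M$.* Take $\Psi=\Psi_\alpha$, and put $\psi=\langle\chi,\Psi\rangle$ and $J=\mathrm{Im}\,\bar\psi\psi'$. We follow $J$ from the middle of the wall to the right guide.

For $y\ge4L$ the variables separate, so $\psi''=(e_j-E)\psi$ and $J=|t_{j\alpha}|^2$. For $|y|\le2L$,

$$\psi''=(e_j+u-E)\psi-\rho,\qquad\rho=u\langle(1-\theta)\chi,\Psi\rangle ,$$

and Eq. (6) gives $\|\rho\|_{L^2}\lesssim e^{-2M}\|\Psi\|_*$. These equations bound $\psi''$ in $L^2$. By the Sobolev inequality, $|\psi|+|\psi'|\lesssim\|\Psi\|_*$ pointwise on $|y|\le2L$ and on $4L\le y\le5L$.

On $0\le y\le L$ the number $\kappa=\sqrt{e_j+u-E}$ is constant and at least 1. The combination $B=\psi'+\kappa\psi$ obeys $B'=\kappa B-\rho$, so

$$B(0)=e^{-\kappa L}B(L)+\int_0^Le^{-\kappa y}\rho\,dy .$$

Since $J=\mathrm{Im}\,\bar\psi B$, we obtain $|J(0)|\lesssim e^{-2M}\|\Psi\|_*^2$. The same bound holds at $y=2L$, because $J'=-\mathrm{Im}\,\bar\psi\rho$.

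There is no wall between $2L$ and $4L$, and $H_\perp$ is constant near both points. At each of them write $\psi=k^{-1/2}(A_++A_-)$ and $\psi'=ik^{1/2}(A_+-A_-)$. Then

$$J=|A_+|^2-|A_-|^2,\qquad|[\Phi,\Psi]|=|\gamma A_+|,\qquad|[\bar\Phi,\Psi]|=|\gamma A_-| .$$

By Eq. (7) and the lemma, each $|A_\pm|$ changes by $\lesssim e^{-2M}\|\Psi\|_*$ between the two points. Therefore $|t_{j\alpha}|^2=J(4L)\lesssim e^{-2M}\|\Psi_\alpha\|_*^2$. Summing over $\alpha$ gives

$$\mathcal T_j\lesssim e^{-2M}\Lambda .\tag{9}$$

*Energy integral.* Orthonormality of the scattering states implies

$$\frac1{4\pi}\int^{E_M}dE\sum_\alpha|\Psi_\alpha\rangle\langle\Psi_\alpha|\le e^{\,b(E_M-H)}$$

for any $b>0$. Take $b=1/E_M$ and trace over $|y|\le5L$. Since $V\ge x^2/\ell_0^4-3$, the Feynman–Kac formula bounds the heat kernel by that of a uniform harmonic guide. Hence

$$\int^{E_M}\Lambda\,dE\le4\pi e^{1+3b}\,\frac{10L}{\sqrt{4\pi b}}\,\frac{1}{2\sinh(b/\ell_0^2)}\lesssim1 .$$

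We now sum Eqs. (8) and (9) over at most $M$ modes and integrate. The left side of Eq. (2) is $\lesssim e^{-2M}$, which proves (iii) for large $M$. ∎

### Conductance Evaluation

We restore units. With $\mathcal T=\sum_j\mathcal T_j$, the ratio $hI/\Delta\mu$ is the average of $\mathcal T$ with the weight $(f_L-f_R)/\Delta\mu$. This weight has unit integral and is at most $1/(4k_BT)$.

Below $E_n$ we have $|\mathcal T-n|\le n$, and the total weight is at most $1-f_R(E_n)$. This gives the first term of Eq. (3). Between $E_n$ and $E_M$, Eq. (2) gives the second term. Above $E_M$, $|\mathcal T-n|$ is at most the number of open modes. Its weighted integral is at most $Mf_L(E_M)+\sum_{j\ge M}f_L(E_j)$, which gives the third term.

### Limit for Adiabatic Constrictions

Let $\epsilon_j$ be the levels in any cross-section with $|\partial_x^2V|\le m\omega^2$. The standard dipole sum rules are

$$\sum_j(\epsilon_j-\epsilon_0)|x_{j0}|^2=\frac{\hbar^2}{2m},\qquad\sum_j(\epsilon_j-\epsilon_0)^3|x_{j0}|^2=\frac{\hbar^4}{2m^2}\langle\partial_x^2V\rangle_0 .$$

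Their ratio gives $\epsilon_1-\epsilon_0\le\hbar\omega$. Since $E_j^{\rm th}=\max_y\epsilon_j(y)$, the first two thresholds in Eq. (1) differ by at most $\hbar\omega$. For every $\mu$ between them,

$$hk_BT\,\frac{\partial G}{\partial\mu}\ge\frac14\,\mathrm{sech}^2\frac{\hbar\omega}{4k_BT},$$

so no first plateau exists when $\hbar\omega\le k_BT$.

### Three-Dimensional Guides

For guides with potential $m\omega^2(x^2+z^2)/2$, place two filters in series between a single pair of gate ramps. One acts on $x$ and passes $n$ modes. The other acts on $z$ and passes one mode. In each filter the remaining coordinate separates exactly, so the lemma applies with a shifted energy.

For the modes $(j,0)$ with $j<n$, the argument leading to Eq. (8) runs through both filters. Every other open mode is followed from the right guide to the first wall that stops it, which gives Eq. (9). The mode count and the heat kernel acquire only polynomial factors. Equation (2) therefore holds for these $n$ modes, with lower limit $E_n+\hbar\omega/2$.

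## References

1. van Wees, B. J. *et al.* *Phys. Rev. Lett.* **60**, 848 (1988).
2. Wharam, D. A. *et al.* *J. Phys. C* **21**, L209 (1988).
3. Krinner, S., Stadler, D., Husmann, D., Brantut, J.-P. & Esslinger, T. *Nature* **517**, 64 (2015); arXiv:1404.6400.
4. Glazman, L. I., Lesovik, G. B., Khmel'nitskii, D. E. & Shekhter, R. I. *JETP Lett.* **48**, 238 (1988).
5. Krinner, S. *et al.* *Proc. Natl. Acad. Sci. USA* **113**, 8144 (2016).
6. Lebrat, M. *et al.* *Phys. Rev. Lett.* **123**, 193605 (2019).
7. Corman, L. *et al.* *Phys. Rev. A* **100**, 053605 (2019).
8. Ando, T. & Suzuura, H. *J. Phys. Soc. Jpn.* **71**, 2753 (2002).
9. Kane, C. L. *Phys. Rev. Lett.* **128**, 076801 (2022).
10. Eshwar, R. A. & Kumar, S. G. Differentiable 3D quantum transport beyond potentials. arXiv:2612.06186 (2026).
11. Abraham, P. B. & Moses, H. E. *Phys. Rev. A* **22**, 1333 (1980).
12. McKean, H. P. & Trubowitz, E. *Commun. Math. Phys.* **82**, 471 (1982).
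13. Walasik, W. *et al.* Continuous supersymmetric transformation for photonic design. arXiv:1901.08965 (2019).
14. Miri, M.-A., Heinrich, M., El-Ganainy, R. & Christodoulides, D. N. *Phys. Rev. Lett.* **110**, 233902 (2013); Queraltó, G., Ahufinger, V. & Mompart, J. arXiv:1806.00424.
15. Martínez-Garaot, S. *et al.* Vibrational mode multiplexing of ultracold atoms. arXiv:1308.2832 (2013).
16. Duca, A., Joly, R. & Turaev, D. Permuting quantum eigenmodes by a quasi-adiabatic motion of a potential wall. arXiv:1912.07425 (2019).
17. Nenciu, G. *Commun. Math. Phys.* **152**, 479 (1993).
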